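\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Oriented matroids of realized root systems]{Oriented matroids of realized root systems:\\ a short proof of the Dyer--Wang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Dyer and Wang. For a Coxeter group which is finite, irreducible affine or of rank three, all realized root systems induce the same oriented matroid on the abstract root system, except in type $\widetilde A_n$ with $n\geq 3$, where exactly three oriented matroids arise. The proof needs no formula for the chirotope and no theory of reflection subgroups.
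\end{abstract}

\maketitle

\section{Introduction}

A Coxeter system $(W,S)$ with set of reflections $T$ has many root systems $\Phi$ in real vector spaces. The rays spanned by the roots of any one of them are indexed by the same set $\Psi=T\times\{\pm1\}$. For $A\subseteq\Psi$, let $c_\Phi(A)$ consist of those elements of $\Psi$ whose rays lie in the convex cone generated by the rays of $A$. The closure operator $c_\Phi$ makes $\Psi$ an oriented matroid, and the question is how it varies with $\Phi$. Dyer and Wang \cite{DW} answered this when $W$ is finite, irreducible affine or of rank three: there are exactly three operators $c_\Phi$ in type $\widetilde A_n$ with $n\geq3$, and there is only one in each of the other cases.

In this paper we reprove their result in full (Theorem \ref{main}). The longest part of the proof in \cite{DW} concerns type $\widetilde A_n$. There one lists the roots, finds the infinite maximal dihedral reflection subgroups, and evaluates all determinants of $n+1$ roots by a case analysis and an induction on $n$. We replace all of this by the following observation. A root system of this type has a parameter $q>0$, and for $q\neq1$ its roots are positive multiples of differences $e_j-e_i$, where $e_{i+n+1}=qe_i$. A linear form is thus a real sequence with $f_{i+n+1}=qf_i$, and its signs on the roots depend only on the relative order of the terms. The increasing function $z\mapsto\sgn(z)|z|^\kappa$, for $\kappa>0$, preserves this order and changes $q$ to $q^\kappa$. So only the sign of $q-1$ can matter.

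In rank three we keep the deformation argument sketched in \cite{DyerWeak} and carried out in \cite{DW}. Its essential input is that linear dependence of three roots is independent of $\Phi$. Those papers take this from the theory of maximal dihedral reflection subgroups; we prove it directly by a short induction (Lemma \ref{triples}). The remaining groups are treated by rescaling, as in \cite{DW}. A single argument (Lemma \ref{basis}) gives linear independence of the simple roots in all the cases.

The closest later work is that of Barkley and Tung \cite{BT}, who prove uniqueness within a larger class of oriented matroids for finite root systems and for clean root systems of rank three. Cleanliness in rank three has since been established in \cite{BDHMMS}. That route to the rank three case is much longer, and it takes the invariance of rank two subsystems as known. Neither result covers $\widetilde A_n$ for $n\geq 3$.

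\section{Coxeter systems and their realized root systems}

In this section we fix notation, state the standard facts to be used, and show that the simple roots form a basis in the cases of interest.

\subsection{Coxeter systems}\label{cox}
Throughout, $(W,S)$ is a Coxeter system of finite rank $|S|$, with length function $l$. We write $m_{r,s}$ for the order of $rs$, where $r,s\in S$, and $W_I$ for the subgroup generated by $I\subseteq S$. We need two consequences of the classification of finite and affine Coxeter groups (see \cite{Bourbaki}, \cite{Hum}).
\begin{enumerate}
\item[(C1)] If $W$ is irreducible affine, then $W_I$ is finite for all $I\subsetneq S$.
\item[(C2)] If $W$ is finite, or is irreducible affine and not of any type $\widetilde A_n$ with $n\geq1$, then its Coxeter graph is a forest and all $m_{r,s}$ are finite.
\end{enumerate}

\subsection{Realized root systems}
A \emph{non-integral generalized Cartan matrix} (NGCM) of $(W,S)$ is a real matrix $(a_{r,s})_{r,s\in S}$ with $a_{s,s}=2$ such that, for $r\neq s$,
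\begin{itemize}
\item $a_{r,s}=0$ if $m_{r,s}=2$, and $a_{r,s}<0$ otherwise;
\item $a_{r,s}a_{s,r}=4\cos^2(\pi/m_{r,s})$ if $m_{r,s}<\infty$, and $a_{r,s}a_{s,r}\geq4$ otherwise.
\end{itemize}
Take real vector spaces $V,V^\vee$ with a bilinear pairing, and vectors $\alpha_s\in V$ and $\alpha_s^\vee\in V^\vee$ for $s\in S$, such that $a_{r,s}=(\alpha_r,\alpha_s^\vee)$ is an NGCM. Assume that each of the two families is \emph{positively independent}: no nontrivial combination of its members with nonnegative coefficients vanishes. Every NGCM occurs in this way, since both families may be taken to be bases. The $\alpha_s$ are the \emph{simple roots}, and there is no loss in assuming that they span $V$.

The following basic facts underlie the definition of $c_\Phi$ (see \cite{rigidity}, \cite{Fu}).
\begin{enumerate}
\item[(R1)] The formula $s(y)=y-(y,\alpha_s^\vee)\alpha_s$ defines an action of $W$ on $V$. The set $\Phi=\{w\alpha_s\mid w\in W,\ s\in S\}$ is called a \emph{realized root system}. Each root is either \emph{positive}, meaning a nonnegative combination of simple roots, or the negative of a positive root.
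\item[(R2)] For a root $\gamma=w\alpha_s$, the reflection $s_\gamma=wsw^{-1}\in T$ depends only on $\gamma$. Two roots have the same reflection if and only if they are proportional.
\item[(R3)] For a positive root $\gamma$ and $w\in W$, the root $w\gamma$ is negative if and only if $l(ws_\gamma)<l(w)$.
\end{enumerate}
Note that $s_\gamma(y)-y\in\R\gamma$ for all $y\in V$, by (R1).

\subsection{The oriented matroid}
Let $W$ act on $\Psi=T\times\{\pm1\}$ by $w(t,\epsilon)=(wtw^{-1},\pm\epsilon)$, with the minus sign exactly when $l(wt)<l(w)$. If $\gamma$ is a positive root and $\epsilon=\pm1$, say that the positive multiples of $\epsilon\gamma$ \emph{represent} $(s_\gamma,\epsilon)$. By (R1)--(R3), the representatives of an element of $\Psi$ form one open ray, and $w\alpha_s$ represents $w(s,1)$. Every element of $\Psi$ has the form $w(s,1)$.

By definition, $x\in c_\Phi(A)$ if and only if a representative of $x$ is a finite nonnegative combination of representatives of elements of $A$. The \emph{oriented matroid structure} given by $\Phi$ is the set $\Psi$ with the involution $(t,\epsilon)\mapsto(t,-\epsilon)$ and the operator $c_\Phi$.

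The next proof adapts the classical argument on vectors at obtuse angles \cite[Ch.~V, \S3]{Bourbaki}.

\begin{lemma}\label{basis}
If $W$ is finite, irreducible affine or of rank at most three, then the simple roots of any realized root system form a basis of $V$.
\end{lemma}

\begin{proof}
Suppose not. By positive independence, there is a nonzero vector
\[
y=\sum_{r\in I}b_r\alpha_r=\sum_{s\in J}b_s\alpha_s,
\]
where $I,J\subseteq S$ are disjoint and nonempty and all coefficients are positive. One of $W_I,W_J$ is finite. This is clear for finite $W$, follows from (C1) for affine $W$, and holds in rank at most three because $I$ or $J$ is then a singleton. Say $W_J$ is finite, and choose a $W_J$-invariant inner product $\langle-,-\rangle$ on $V$. Each $s\in J$ acts as the orthogonal reflection along $\alpha_s$, so
\[
2\langle\alpha_r,\alpha_s\rangle=a_{r,s}\langle\alpha_s,\alpha_s\rangle\leq0\qquad(r\in I,\ s\in J).
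\]
Hence $\langle y,y\rangle\leq0$, a contradiction.
\end{proof}

\section{Coxeter graphs which are forests}

In this section we use the usual symmetrization of a Cartan matrix along a forest, as in \cite[Section 3]{DW}.

\begin{proposition}\label{forest}
If $W$ is finite, or is irreducible affine and not of any type $\widetilde A_n$, then $c_\Phi$ is independent of $\Phi$.
\end{proposition}

\begin{proof}
By (C2) the Coxeter graph is a forest. Working outwards from one vertex of each component, choose $\lambda_s>0$ with $\lambda_s/\lambda_r=\sqrt{a_{r,s}/a_{s,r}}$ for every edge $\{r,s\}$. The vectors $\beta_s=\lambda_s\alpha_s$ form a basis by Lemma \ref{basis}. Since all $m_{r,s}$ are finite, they satisfy
\[
s(\beta_r)=\beta_r+2\cos(\pi/m_{r,s})\beta_s\qquad(r,s\in S).
\]
So the representative $w\beta_s$ of $w(s,1)$ has coordinates in this basis which do not depend on $\Phi$.
\end{proof}

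\section{Root systems of type $\widetilde A_n$}\label{typeA}

\subsection{Coordinates}\label{coords}
In this section $W$ is of type $\widetilde A_n$ with $n\geq2$, and $N=n+1$. The Coxeter graph is a cycle of length $N$. We index the simple reflections $s_i$, the simple roots $\alpha_i$ and the entries $a_{i,j}$ by integers read modulo $N$, in cyclic order. The entries $a_{i,i+1}$ may be any negative numbers, and $a_{i+1,i}=a_{i,i+1}^{-1}$. So the parameter
\[
q=|a_{1,2}\,a_{2,3}\cdots a_{N,N+1}|
\]
takes every positive value as $\Phi$ varies.

We rescale the simple roots along the universal cover of the cycle. Define $\lambda_i>0$ for all $i\in\Z$ by $\lambda_1=1$ and $\lambda_{i+1}=|a_{i,i+1}|\lambda_i$, and put $\beta_i=\lambda_i\alpha_i$. Then $\beta_1,\dots,\beta_N$ is a basis of $V$ by Lemma \ref{basis}, we have $\beta_{i+N}=q\beta_i$, and
\begin{equation}\label{action}
s_i\beta_i=-\beta_i,\qquad s_{i\pm1}\beta_i=\beta_i+\beta_{i\pm1},
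\end{equation}
while the other simple reflections fix $\beta_i$.

Choose vectors $e_i\in V$, for $i\in\Z$, with $e_{i+1}-e_i=\beta_i$. For $q=1$ any choice will do. For $q\neq1$ we take
\[
e_i=\frac{\beta_i+\beta_{i+1}+\dots+\beta_{i+N-1}}{q-1}.
\]
In that case $e_{i+N}=qe_i$. Thus the span of $e_1,\dots,e_N$ contains every $\beta_i$, and these $N$ vectors form a basis.

The following lemma is a version of the familiar description of $W$ by permutations of $\Z$ (see \cite[Section 8.3]{BB}), or equivalently by monomial matrices.

\begin{lemma}\label{differences}
For each $x\in\Psi$ there are integers $i\not\equiv j\pmod N$ such that $e_j-e_i$ represents $x$ in every realized root system.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the permutation of $\Z$ which exchanges $i$ and $i+1$ for all $i\equiv k\pmod N$ and fixes the other integers. Then
\begin{equation}\label{perm}
s_k(e_j-e_i)=e_{\sigma_k(j)}-e_{\sigma_k(i)}\qquad(i,j,k\in\Z).
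\end{equation}
Indeed, for $j=i+1$ this restates the action on $\beta_i$ described at \eqref{action}, and the general case follows by summing. Now write $x=w(s_k,1)$, fix a word for $w$, and apply \eqref{perm} repeatedly to compute $w\beta_k=w(e_{k+1}-e_k)$. The resulting indices do not depend on $\Phi$. They are incongruent because each $\sigma_k$ permutes the residue classes modulo $N$.
\end{proof}

\begin{proposition}\label{power}
Let $\Phi,\Phi'$ have parameters $q,q'$. If $\sgn(q-1)=\sgn(q'-1)$, then $c_\Phi=c_{\Phi'}$.
\end{proposition}

\begin{proof}
Use primes for the objects attached to $\Phi'$. If $q=q'=1$, there is a linear isomorphism $V\to V'$ with $\beta_i\mapsto\beta_i'$ for all $i\in\Z$. It sends $e_j-e_i$ to $e_j'-e_i'$, and Lemma \ref{differences} gives the result.

Otherwise $q'=q^\kappa$ for some $\kappa>0$. The function $\rho(z)=\sgn(z)|z|^\kappa$ is strictly increasing on $\R$ and satisfies $\rho(qz)=q'\rho(z)$. Given a linear form $f$ on $V$, define a linear form $f'$ on $V'$ by
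\[
f'(e_i')=\rho(f(e_i))
\]
for $1\leq i\leq N$. This equation then holds for all $i\in\Z$, since replacing $i$ by $i+N$ multiplies both sides by $q'$. As $\rho$ is strictly increasing, $f(e_j-e_i)$ and $f'(e_j'-e_i')$ have the same sign. By Lemma \ref{differences}, $f$ and $f'$ therefore have the same sign on the representatives of each element of $\Psi$.

For finite $A\subseteq\Psi$, Farkas' lemma says that $x\notin c_\Phi(A)$ if and only if some linear form is nonnegative on the representatives of $A$ and negative on those of $x$. Hence $x\notin c_\Phi(A)$ implies $x\notin c_{\Phi'}(A)$, and the converse holds by symmetry. Both operators are determined by their values on finite sets, so they are equal.
\end{proof}

\begin{theorem}\label{three}
In type $\widetilde A_n$ with $n\geq3$ there are exactly three operators $c_\Phi$. They correspond to $q<1$, $q=1$ and $q>1$.
\end{theorem}

\begin{proof}
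All positive $q$ occur, so by Proposition \ref{power} it is enough to recover $\sgn(q-1)$ from $c_\Phi$. We use a variant of the example in \cite[Section 4]{DW}. By \eqref{perm},
\[
\gamma:=s_N\cdots s_4s_3\beta_2=\beta_2+\dots+\beta_N,\qquad
\delta:=s_{N+2}\cdots s_6s_5\beta_4=\beta_4+\dots+\beta_{N+2}.
\]
The subset $A$ of $\Psi$ represented by $\pm\beta_1,\pm\beta_3,\pm\gamma,\delta$ does not depend on $\Phi$. Let $U$ be the span of $\beta_1,\beta_3,\gamma$. Since $N\geq4$, the vector $\gamma$ involves the basis vector $\beta_4$, and so $\beta_2\notin U$. The identity
\[
\delta=\gamma+q\beta_1-\beta_3+(q-1)\beta_2
\]
shows that the representatives of $A$ generate the cone $U+\R_{\geq0}(q-1)\beta_2$. Thus $c_\Phi(A)$ contains $(s_2,1)$ exactly when $q>1$, and contains $(s_2,-1)$ exactly when $q<1$.
\end{proof}

\section{Coxeter systems of rank at most three}

In this section we treat the remaining groups, which include those of types $\widetilde A_1$ and $\widetilde A_2$. Call a triple $(t_1,t_2,t_3)$ of reflections \emph{dependent in $\Phi$} if roots $\gamma_1,\gamma_2,\gamma_3\in\Phi$ with $s_{\gamma_i}=t_i$ span a space of dimension at most two. By (R2), the choice of these roots is immaterial.

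We shall simplify a triple by conjugating one entry by another. Such moves are used in \cite{DyerRefl} to find canonical generators of reflection subgroups, and in \cite{LR} to study dependent roots of finite groups. The measure of progress is
\[
d(t)=\min\{\,l(w)\mid w\in W,\ wtw^{-1}\in S\,\}\qquad(t\in T),
\]
which is the depth of \cite{BH} up to a shift. No result from these papers is needed.

\begin{lemma}\label{triples}
Let $\Phi,\Phi'$ be realized root systems of $(W,S)$ with linearly independent simple roots. A triple $(t_1,t_2,t_3)$ which is dependent in $\Phi$ is dependent in $\Phi'$.
\end{lemma}

\begin{proof}
We use induction on $d(t_1)+d(t_2)+d(t_3)$. A triple with a repeated entry is dependent in every realized root system, so assume that the $t_i$ are distinct. Choose positive roots $\gamma_i\in\Phi$ with $s_{\gamma_i}=t_i$. No two are proportional, so a nontrivial linear relation among them has three nonzero coefficients, and these cannot all have the same sign. After renumbering,
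\[
\gamma_3=b_1\gamma_1+b_2\gamma_2,\qquad b_1,b_2>0.
\]

Choose $w$ of length $d(t_3)$ with $wt_3w^{-1}=s\in S$. Then $b_1w\gamma_1+b_2w\gamma_2\in\R\alpha_s$ by (R2). If $w\gamma_1$ and $w\gamma_2$ were both positive, their coefficients at all other simple roots would vanish, and they would be proportional. So one of them, say $w\gamma_1$, is negative. By (R3), $l(wt_1)<l(w)$. Since $wt_1$ conjugates $t_1t_3t_1$ to $s$, we get
\[
d(t_1t_3t_1)<d(t_3).
\]

In any realized root system, applying $t_1$ to a root of $t_3$ gives a root of $t_1t_3t_1$, and the two differ by a multiple of a root of $t_1$. So $(t_1,t_2,t_3)$ is dependent if and only if $(t_1,t_2,t_1t_3t_1)$ is, both in $\Phi$ and in $\Phi'$. The induction hypothesis applies to the latter triple.
\end{proof}

With this lemma in hand, we follow the deformation argument of \cite{DyerWeak} and \cite[Section 5]{DW}.

\begin{proposition}\label{rank3}
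If $|S|\leq3$, then $c_\Phi$ is independent of $\Phi$.
\end{proposition}

\begin{proof}
By Proposition \ref{forest} we may assume that $k=|S|$ is $2$ or $3$. By Lemma \ref{basis} we may identify $V$ with $\R^S$ using the simple roots. The action of $W$ is then determined by the NGCM. Let $\Phi_0,\Phi_1$ have NGCMs $(a_{r,s})$ and $(a'_{r,s})$. For $0<u<1$, replace each negative entry $a_{r,s}$ by $-|a_{r,s}|^{1-u}|a'_{r,s}|^u$. The result is again an NGCM of $(W,S)$; let $\Phi_u$ be its root system.

Fix $w_1,\dots,w_k\in W$ and $r_1,\dots,r_k\in S$. The determinant $\det(w_1\alpha_{r_1},\dots,w_k\alpha_{r_k})$, computed in $\Phi_u$, is continuous in $u\in[0,1]$. It vanishes for all $u$ or for none, by Lemma \ref{triples} if $k=3$ and by (R2) if $k=2$. So its sign is the same in $\Phi_0$ and in $\Phi_1$.

These signs determine the closure operator. Indeed, by Carath\'eodory's theorem, a vector in the cone of a set of roots is a nonnegative combination of a linearly independent subset. Such a subset extends to a basis consisting of roots, and Cramer's rule gives the signs of the coordinates of any root in that basis from the signs of the determinants above.
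\end{proof}

\begin{theorem}[Dyer--Wang]\label{main}
Let $(W,S)$ be finite, irreducible affine or of rank three. If it is of type $\widetilde A_n$ with $n\geq3$, its realized root systems give exactly three oriented matroid structures on $T\times\{\pm1\}$. Otherwise they give exactly one.
\end{theorem}

\begin{proof}
Theorem \ref{three} covers $\widetilde A_n$ for $n\geq3$. Proposition \ref{rank3} covers $\widetilde A_1$ and all systems of rank three, including $\widetilde A_2$. Proposition \ref{forest} covers the rest.
\end{proof}

\section{Further remarks}

\subsection{The three structures}
Here, as in \cite{DW}, structures are counted as closure operators on the fixed set $\Psi$. The diagram automorphism $s_i\mapsto s_{-i}$ of $\widetilde A_n$ replaces $q$ by $q^{-1}$, so it exchanges two of the three.

\subsection{Determinants in type $\widetilde A_n$}
The determinant formula of \cite[Section 4]{DW} was not needed above, but it too follows quickly from the coordinates of \ref{coords}. The argument is the usual expansion of the incidence matrix of a gain graph (compare \cite{Zas}).

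Keep the notation of Section \ref{typeA}. The normalization in \cite{DW} is $a_{0,1}=a_{n,0}=-v$ with $v>0$, and $a_{i,i+1}=-1$ for $1\leq i<n$. Then $q=v^2$ and every $\lambda_i$ is a power of $v$. For $h\geq1$, put $[h]=v^{h-1}+v^{h-3}+\dots+v^{1-h}$.

\begin{proposition}
With this normalization, the determinant of $N$ roots with respect to the simple roots is zero or has the form
\[
\pm v^b(v-v^{-1})^{p-1}[h_1]\cdots[h_p],
\]
where $b\in\Z$, $1\leq p\leq N/2$ and $h_1,\dots,h_p$ are positive integers.
\end{proposition}

\begin{proof}
Write each root as $w\alpha_k$, keep $w$ and $k$ fixed, and let $v$ vary. The signs and exponents below do not depend on $v$, so by continuity we may assume $v\neq1$. By \eqref{perm}, each root has exactly two nonzero coordinates in the basis $e_1,\dots,e_N$, of the form $v^a$ and $-v^{a'}$ with $a-a'$ even. Regard the root as an edge joining the two positions. This gives a loopless multigraph with $N$ vertices and $N$ edges.

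The determinant in the basis $e_1,\dots,e_N$ vanishes unless every component has as many edges as vertices. In that case, expand repeatedly along rows belonging to vertices of degree one. This produces a signed power of $v$ and leaves $p$ disjoint cycles, with $1\leq p\leq N/2$. The determinant of a cycle is a difference of two powers of $v$ whose exponents have the same parity. Up to a signed power of $v$, it is therefore $v^h-v^{-h}$ for some integer $h\geq0$, which is zero or $(v-v^{-1})[h]$. The simple roots themselves form a single cycle with $h=1$. Dividing by their determinant gives the formula.
\end{proof}

In particular $p=1$ when $n=2$. For $n\geq3$, roots proportional to the vectors $\beta_1,\gamma,\delta,\beta_3,\dots,\beta_{N-1}$, in the notation of the proof of Theorem \ref{three}, give $p=2$ and $h_1=h_2=1$.

\end{document}
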